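\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\td}{\widetilde}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} (\emph{#2})}

\begin{document}

\title[MKG without renormalization]{Small energy solutions of the
Maxwell-Klein-Gordon equation in $4+1$ dimensions. A proof without
renormalization.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krieger, Sterbenz and Tataru that
the energy critical Maxwell-Klein-Gordon equation is globally well-posed at
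small energy. It uses no parametrix, no null frame spaces and no trilinear
cancellation. The magnetic term is treated as a perturbation on each of a
finite number of time intervals, and this number is bounded in terms of the
initial data.
\end{abstract}

\maketitle

\section{Introduction}

We work on $\R^{4+1}$ with the metric $\mathrm{diag}(-1,1,1,1,1)$. To a real
one-form $A_\alpha$ and a complex scalar field $\phi$ one associates the
curvature, the covariant derivative and the current
\[
F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha,\qquad
D_\alpha=\partial_\alpha+iA_\alpha,\qquad
J_\alpha=\Im(\bar\phi D_\alpha\phi).
\]
The massless \emph{Maxwell-Klein-Gordon system} (MKG) is
\begin{equation}\label{mkg}
\partial^\beta F_{\beta\alpha}=J_\alpha,\qquad D^\alpha D_\alpha\phi=0 .
\end{equation}
It is invariant under
$(A_\alpha,\phi)\mapsto(A_\alpha-\partial_\alpha\chi,e^{i\chi}\phi)$. We remove
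this freedom by the \emph{Coulomb condition} $\nabla\cdot A=0$, where
$A=(A_1,\dots,A_4)$. If $\cP$ is the Leray projection and
$\Box=-\partial_t^2+\Delta$, the system becomes
\begin{equation}\label{mkgcg}
\Box A=\cP J_x,\qquad D^\alpha D_\alpha\phi=0,\qquad
\Delta A_0=J_0,\qquad \Delta\partial_tA_0=\nabla\cdot J_x ,
\end{equation}
where the last equation follows from the two before it. The energy
\[
E=\int_{\R^4}\frac14\sum_{\alpha,\beta}F_{\alpha\beta}^2
+\frac12\sum_\alpha|D_\alpha\phi|^2\,dx
\]
is conserved. It is also unchanged by the scaling
$(A_\alpha,\phi)\mapsto\lambda(A_\alpha,\phi)(\lambda t,\lambda x)$, so the
problem is energy critical.

A \emph{Coulomb data set} consists of values of $(A_\alpha,\phi)$ and
$\partial_t(A_\alpha,\phi)$ at $t=0$ which lie in $\dot H^1\times L^2$ and
satisfy $\nabla\cdot A=\nabla\cdot\partial_tA=0$ and the last two equations in
\eqref{mkgcg}. As in the regularity argument of \cite[Section 5.1]{KST}, data
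are \emph{smooth} if all their spatial derivatives lie in
$\dot H^1\times L^2$. A solution is smooth if these derivatives are
continuous in time with values in that space. Our aim is a new proof of the
main result of \cite{KST}.

\begin{theorem}[Krieger, Sterbenz, Tataru]\label{main}
There is a universal $\epsilon_*>0$ with the following properties.

a) Each smooth Coulomb data set with $E<\epsilon_*$ has a unique global smooth
solution of \eqref{mkg} in the Coulomb gauge.

b) The solution map extends to all Coulomb data sets with $E<\epsilon_*$, as a
map
\[
\dot H^1\times L^2\to C(\R;\dot H^1)\cap\dot C^1(\R;L^2)
\]
which is continuous for uniform convergence on compact time intervals.
\end{theorem}

The argument in \cite{KST} gives more than is stated in this theorem. It
yields scale invariant global space-time bounds in terms of the energy alone,
and it extends to higher dimensions. We do not recover these additions. In
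particular, our proof depends on the critical norm being controlled by a
conserved quantity.

We briefly review earlier work. In three space dimensions the energy is
subcritical. There global regularity is due to Eardley and Moncrief
\cite{EM}, finite energy well-posedness to Klainerman and Machedon
\cite{KM}, and almost optimal local well-posedness to Machedon and Sterbenz
\cite{MS}, who found a trilinear cancellation in the system. In four
dimensions, almost optimal local results were proved by Klainerman and Tataru
\cite{KT} for a model problem and by Selberg \cite{Se} for MKG. Sterbenz
\cite{St} and Hong \cite{H} treated small critical Besov data with angular
regularity. Rodnianski and Tao \cite{RT} reached the critical Sobolev space
in dimensions six and higher, by constructing a parametrix for the magnetic
wave operator. This construction was refined in \cite{KST}. The refined
version underlies the large energy theory of Oh and Tataru
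\cite{OT1,OT2,OT3} and of Krieger and L\"uhrmann \cite{KL}, as well as the
results on related systems in \cite{KrT,GO,G}. We know of no earlier proof of
Theorem~\ref{main} which avoids it.

There are two difficulties. The first is the term $A\cdot\nabla\phi$, with
$A$ at much lower frequency than $\phi$. To treat it as a perturbation one
must sum the dyadic pieces of $A$ in $\ell^1$, while the energy only gives
$\ell^2$. The parametrix serves to remove the free wave part of $A$ from this
term. The second difficulty is that the part of $A_\alpha$ produced by
$high\times high\to low$ interactions leads to a logarithmic divergence. In
\cite{KST} this is overcome with the cancellation of \cite{MS} and with null
frame spaces. We replace these tools by the following three arguments.

\smallskip
(i) \emph{Counting intervals.} We cut time into intervals on which an
$\ell^1$ Strichartz norm of $A$ is small. On each of them the whole
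nonlinearity is perturbative, and by conservation of energy each starts with
small data. The main point is to bound their number $M$. Summed over the
intervals, the norm of the free part of $A$ is $O(M^{1/2})$. We show that the
sum for the nonlinear part is $O(EM)$, for any partition
(Proposition~\ref{p:many}). Hence $M$ is controlled by the square of the
$\ell^1$ norm of the initial data.

(ii) \emph{A Strichartz estimate of Morrey type.} Lemma~\ref{l:plate} bounds
the mass of a free wave on arbitrarily moving balls and plates, summed over
all scales. It puts $A_0$ in $L^1L^\infty$ and gives the corresponding bound
for $A$, so the logarithmic divergence never appears.

(iii) \emph{Soft arguments for continuity.} For data at frequencies below
$\lambda$, (i) bounds the linearized flow by $\lambda^{CE}$. By symplectic
duality this gives continuity of the flow in a weak topology, and
conservation of energy upgrades it to the energy topology.
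\smallskip

Several ideas are borrowed. The bilinear null structure is that of \cite{KM},
and the $\ell^1$ gain for the nonlinear part of $A$ is used in \cite{RT,KST}.
Our spaces $V$ and $N$ are time domain versions of the spaces $N^*$ and $N$
of \cite{KST}, arranged like the $U^2$, $V^2$ duality in \cite{HHK}. Angular
$L^1L^\infty$ norms like our $Z$ appear in \cite{KT,St,KST}, and the
$L^1L^\infty$ bound for $A_0$ is a limiting case of the bilinear estimates in
\cite{KT}. Lemma~\ref{l:plate} is close in spirit to the endpoint estimate of
Keel and Tao \cite{KeT}. Subdividing time is standard in large data problems,
see \cite{ST,OT2}, and trading $\ell^2$ for $\ell^1$ at the cost of a logarithm
is the device of Brezis and Gallou\"et \cite{BG}. No result of these papers is
used below. We rely only on basic Littlewood-Paley theory, the
Hardy-Littlewood maximal theorem and the decay \eqref{decay} of the free wave
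kernel.

\section{Technical preliminaries}

\subsection{Frequency localization}
The letters $\lambda,\mu,\nu,R$ denote numbers in $2^{\mathbb Z}$, and $\theta$
a dyadic number in $(0,1]$. Fix a smooth nonincreasing function $\chi$ with
$\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let $P_{\le\lambda}$ have
symbol $\chi(|\xi|/\lambda)$, and put
\[
P_\lambda=P_{\le\lambda}-P_{\le\lambda/2},\qquad f_\lambda=P_\lambda f,\qquad
\td P_\lambda=P_{\lambda/2}+P_\lambda+P_{2\lambda}.
\]
A function \emph{has frequency $\lambda$} if its spatial Fourier transform is
supported in $\lambda/2\le|\xi|\le2\lambda$. We write
\[
U(t)=e^{it|\nabla|},\qquad \cL=\partial_t-i|\nabla| .
\]
By stationary phase, the kernel $K(t,x)$ of $U(t)\td P_1^2$ satisfies
\begin{equation}\label{decay}
|\partial_x^\beta K(t,x)|\lesssim_\beta
\Gamma(t,x):=\la t\ra^{-\frac32}\la|t|-|x|\ra^{-2}.
\end{equation}
Interpolation with the $L^2$ bound, followed by $TT^*$ and Young's inequality,
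gives for $f$ of frequency $\lambda$ and $r\ge2$
\begin{equation}\label{str}
\|U(t)f\|_{L^7}\lesssim\lambda^{\frac{20}7}\la\lambda t\ra^{-\frac{15}{14}}
\|f\|_{L^{7/6}},\qquad
\|U(t)f\|_{L^rL^7}\lesssim\lambda^{\frac{10}7-\frac1r}\|f\|_{L^2}.
\end{equation}

\subsection{Sectors and plates}
Let $d(\xi,\eta)=\sin\angle(\xi,\eta)$, which is a metric on the set of lines
through the origin. For a unit vector $\omega$, let $P^\omega_\theta$ have
symbol $\chi(d(\xi,\omega)/\theta)$. Note that $P_1^\omega$ is the identity.
Let $G=G_\theta^\omega$ be the matrix which equals $\theta$ on $\R\omega$ and
$1$ on $\omega^\perp$. An \emph{$(R,\theta,\omega)$ plate} is a translate of
$\{RGx:|x|\le1\}$. It has radius $R$ and thickness $\sim\theta R$.

A symbol $m$ is \emph{adapted to $(\lambda,\theta,\omega)$} if it is supported
where $|\xi|\sim\lambda$ and $d(\xi,\omega)\lesssim\theta$, and its derivatives
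of each order $\geq 0$ are $O(1)$ in the variables $z=(z_1,z')$ given by
\[
\xi=\lambda(z_1\omega+\theta z'),\qquad z'\perp\omega .
\]
Its kernel is then $O(\lambda^4\theta^3\la\lambda\theta G^{-1}x\ra^{-5})$.
Therefore
\begin{equation}\label{avg}
\|m(D)f\|_{L^\infty}\lesssim\lambda^4\theta^3\sup_\Pi\int_\Pi|f|\,dx,
\end{equation}
with the supremum over the $((\lambda\theta)^{-1},\theta,\omega)$ plates. The
null structure enters only through the fact that
\begin{equation}\label{null}
G^{-1}\cP P^\omega_\theta\td P_\lambda\quad\text{and}\quad
(\lambda\theta)^{-1}G\nabla P^\omega_\theta\td P_\lambda
\quad\text{are adapted to }(\lambda,\theta,\omega).
\end{equation}
Indeed, $G\xi=\lambda\theta(z_1\omega+z')$ and
$\theta^{-1}\cP(\xi)\omega=(\theta|z'|^2\omega-z_1z')/(z_1^2+\theta^2|z'|^2)$.

\subsection{The system in first order form}
Regard $\phi$ as $\R^2$ valued, write $\phi^\perp$ for $i\phi$, and let
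$\pi=D_0\phi$. Then \eqref{mkgcg} reads
\begin{align*}
\partial_t^2A&=\Delta A-\cP(\phi^\perp\cdot\nabla\phi+|\phi|^2A),
& A_0&=\Delta^{-1}(\phi^\perp\cdot\pi),\\
\partial_t\pi&=\Delta\phi+2A\cdot\nabla\phi^\perp-|A|^2\phi-A_0\pi^\perp,
&\partial_t\phi&=\pi-A_0\phi^\perp .
\end{align*}
With $q=(A,\phi)$ and $p=(\partial_tA,\pi)$, these are Hamilton's equations for
\begin{equation}\label{energy}
E=\tfrac12\big\|(\partial_tA,\ \nabla A,\ \nabla A_0,\ \pi,\
\nabla\phi+A\phi^\perp)\big\|_{L^2}^2 .
\end{equation}
We combine the real fields $q,p$ into the complex unknown
\[
u=(a,v)=|\nabla|q-ip\ \in\
\cH=\{(a,v)\in L^2(\R^4;\C^4\times\C^2):\nabla\cdot a=0\}.
\]
From now on $i$ refers only to this complexification. Let
$\cH^\infty=\cH\cap\bigcap_kH^k$.

Since $\dot H^1\subset L^4$ and $L^{4/3}\subset\dot H^{-1}$, the Coulomb data
sets correspond homeomorphically to the points of $\cH$, and the smooth ones
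to $\cH^\infty$. For the same reason
$E=\frac12\|u\|_{L^2}^2+E_{\rm int}(u)$, where $E_{\rm int}$ is a continuous
real polynomial on $\cH$ with terms of degree three and four. From
$\|\nabla\phi\|_{L^2}\lesssim E^{1/2}(1+\|\nabla\phi\|_{L^2})$ we see that
\begin{equation}\label{coercive}
E\sim\|u\|_{L^2}^2\quad\text{whenever either side is small.}
\end{equation}
Taking gradients with respect to $\Re\la\cdot,\cdot\ra_{L^2}$, the system and
its linearization are
\begin{equation}\label{ham}
\cL u=i|\nabla|E_{\rm int}'(u),\qquad\qquad
\cL\td u=i|\nabla|E_{\rm int}''(u)\td u .
\end{equation}
Explicitly,
\begin{equation}\label{sys}
\cL a=Q_a(u,u)+C_a(u,u,u),\qquad \cL v=Q_v(u,u)+C_v(u,u,u),
\end{equation}
with the real multilinear forms
\begin{align*}
Q_a(u,u')&=i\cP(\phi^\perp\cdot\nabla\phi'),&
C_a(u,u',u'')&=i\cP\big((\phi\cdot\phi')A''\big),\\
Q_v(u,u')&=-2iA\cdot\nabla\phi'^\perp,&
C_v(u,u',u'')&=i(A\cdot A')\phi''+i\mathcal A\pi''^\perp
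-|\nabla|(\mathcal A\phi''^\perp),
\end{align*}
where $\mathcal A=\Delta^{-1}(\phi^\perp\cdot\pi')$.

\begin{lem}[Local theory]\label{l:local}
Data in $\cH^\infty$ have a unique maximal solution
$u\in C^\infty((T_-,T_+);\cH^\infty)$. It conserves $E$, and on compact time
intervals it depends smoothly on the data in $H^k$, $k\ge2$. The linearized
equation is uniquely solvable for data in $\cH^\infty$ given at any time. If
$T_+<\infty$, then $\|u(t)\|_{H^1}$ is unbounded as $t\to T_+$.
\end{lem}

\begin{proof}
Let $b(f,g)=(|\nabla|^{-1}f)g$ and
$\|f\|_*=\|f\|_{L^2}+\sum_\mu\mu\|f_\mu\|_{L^2}$. Bernstein's inequality gives
$\|b(f_\mu,g_\lambda)\|_{L^2}\lesssim
\min(\mu,\lambda)\|f_\mu\|_{L^2}\|g_\lambda\|_{L^2}$. Summing, for $k\ge2$,
\[
\|b(f,g)\|_*\lesssim\|f\|_*\|g\|_*,\qquad
\|b(f,g)\|_{H^k}\lesssim\|f\|_*\|g\|_{H^k}+\|f\|_{H^k}\|g\|_* .
\]
The form $b_1=|\nabla|^{-1}b$ maps $L^2\times L^2$ to $L^2$, so it obeys the
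same bounds. Up to Riesz transforms and real parts, the quadratic terms in
\eqref{sys} are of the type $b(u,u)$. By the Leibniz rule the cubic ones are
of the types $b(b_1(u,u),u)$ and $b(u,b_1(u,u))$. So the nonlinearity is a
continuous polynomial on $H^k$, of size
$\lesssim(1+\|u\|_*^2)\|u\|_{H^k}$. The contraction principle and \eqref{ham}
give all assertions but the last. If $\|u\|_{H^1}$ stays bounded, then
$\|u\|_*^2\lesssim\log(2+\|u\|_{H^2})$ by Cauchy-Schwarz. Gronwall's inequality
then bounds first $\|u\|_{H^2}$ and next every $\|u\|_{H^k}$ on bounded
intervals.
\end{proof}

\section{Function spaces}

All norms are taken over a compact time interval $I$, which we display when
necessary. To measure how far $f\in L^\infty(I;L^2)$ is from a free wave, we
compare it with
\[
f^\sigma(t)=U(\sigma)f(t-\sigma)\qquad\text{on }I_\sigma=I\cap(I+\sigma).
\]
The spaces for test functions, sources and solutions are given by
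\begin{align*}
\|f\|_V&=\|f\|_{L^\infty L^2}
+\sup_{\sigma\ne0}|\sigma|^{-\frac12}\|f-f^\sigma\|_{L^2(I_\sigma;L^2)},\\
\|F\|_N&=\sup_{\|w\|_V\le1}\Big|\int_I\la F,w\ra\,dt\Big|,\qquad\quad
\|f\|_S=\|f\|_{L^\infty L^2}+\|\cL f\|_N .
\end{align*}
Bounded Fourier multipliers act boundedly on these. As usual,
$\|f\|_{\ell^rS}$ is the $\ell^r$ norm of $(\|f_\lambda\|_S)_\lambda$, and
similarly for $N$.

The $low\times high$ magnetic interaction will be controlled by the norms
\begin{align*}
\|a\|_B&=\sum_\mu\|a_\mu\|_{B_\mu},&
\|f\|_{B_\mu}&=\mu^{-\frac{13}{14}}\|f\|_{L^2L^7},\\
\|F\|_Z&=\sum_\mu\|F_\mu\|_{Z_\mu},&
\|F\|_{Z_\mu}&=\sum_\theta\frac1{\mu^2\theta}
\int_I\sup_\omega\|P_\theta^\omega F(t)\|_{L^\infty}\,dt .
\end{align*}
For counting intervals we need a second class of test functions, whose norm
contains only quantities that are $L^2$ in time:
\begin{align*}
\|f\|_{W_\mu}&=\|f\|_{B_\mu}+\sup_{\sigma\ne0}
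|\sigma|^{-\frac12}\la\mu\sigma\ra^{-\frac1{28}}
\|f-f^\sigma\|_{L^2(I_\sigma;L^2)},\\
\|F\|_{W^*}&=\sum_\mu\sup_{\|w\|_{W_\mu}\le1}
\Big|\int_I\la F_\mu,w\ra\,dt\Big| .
\end{align*}
The source in the equation for $a$ will be placed in
$Y=\ell^1N\cap Z\cap W^*$. The inequalities of H\"older, Minkowski and
Bernstein give
\begin{equation}\label{easy}
\|F\|_{\ell^2N}\le\|F\|_{L^1L^2},\qquad
\|F\|_Y\lesssim\sum_\mu\big(\|F_\mu\|_{L^1L^2}
+\mu^{\frac{13}{14}}\|F_\mu\|_{L^2L^{7/6}}\big).
\end{equation}

Finally, for a vector field $F$ on $\R^4$ we define the Morrey type norm
\[
\|F\|_{\cM_\theta}^2=\sum_RR^{-2}\sup_{\omega,\Pi}\int_\Pi|G_\theta^\omega F|^2\,dx,
\]
where $\Pi$ runs over the $(R,\theta,\omega)$ plates. For $\theta=1$ the plates
are balls and $G$ is the identity, and we use the norm for scalars too.

The next two propositions contain the linear theory. They are proved in
Section~\ref{s:disp}.

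\begin{prop}[Estimates on one interval]\label{p:lin}
If $f\in C^1(I;L^2)$ has frequency $\lambda$ and $t_0\in I$, then
\begin{gather}
\|f\|_V+\|f\|_{W_\lambda}\lesssim\|f\|_S
\lesssim\|f(t_0)\|_{L^2}+\|\cL f\|_N,\label{lin1}\\
\|f\|_{L^2\cM_1}\lesssim\lambda^{\frac12}\|f\|_S,\qquad
\|\nabla f\|_{L^2\cM_\theta}\lesssim
\theta^{\frac18}\lambda^{\frac32}\|f\|_S .\label{lin2}
\end{gather}
\end{prop}

\begin{prop}[Estimate on many intervals]\label{p:many}
Let $[0,T]$ be divided into intervals $I_1,\dots,I_M$. Let
$\cL f=F\in C([0,T];L^2)$ and $f(0)=0$. Then, with a universal constant,
\[
\sum_{j=1}^M\|f\|_{B(I_j)}\lesssim M\max_j\|F\|_{W^*(I_j)} .
\]
\end{prop}

\section{The nonlinearity; statement and use of the multilinear estimates}

In this section $\|u\|$ stands for $\|u\|_{\ell^2S}$.

\begin{prop}[Bounds for the nonlinearity]\label{p:multi}
For $u,u',u''\in C^1(I;\cH^\infty)$ we have
\begin{align}
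\|Q_a(u,u')\|_Y&\lesssim\|u\|\|u'\|,\label{Qa}\\
\|Q_v(u,u')\|_{\ell^2N}&\lesssim
\big(\|u\|+\|a\|_B+\|\cL a\|_Z\big)\|u'\|,\label{Qv}\\
\|C_a(u,u',u'')\|_Y+\|C_v(u,u',u'')\|_{\ell^2N}
&\lesssim\|u\|\|u'\|\|u''\|.\label{cubic}
\end{align}
\end{prop}

We first deduce from this the a priori bound on which Theorem~\ref{main}
rests.

\subsection{The a priori bound}
Set
\[
\|u\|_X=\|u\|_{L^2}+\sum_{\mu\ge1}\|a_\mu\|_{L^2}\lesssim\|u\|_{H^1}.
\]

\begin{thm}[Growth of the linearized flow]\label{t:apriori}
There are universal $\epsilon_0,C>0$ such that the following holds. Let $u$ be
a smooth solution on $[0,T]$, with $T\le1$ and $\|u(0)\|_{L^2}\le\epsilon_0$.
Then each smooth solution $\td u$ of the linearized equation satisfies
\[
\|\td u(t)\|_X\le Ce^{C\|u(0)\|_X^2}\|\td u(s)\|_X,\qquad s,t\in[0,T].
\]
\end{thm}

\begin{proof}
By \eqref{coercive} we have $\|u(t)\|_{L^2}\le\epsilon$ for all $t$, with
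$\epsilon\sim\epsilon_0$. We choose first a small constant $\eta$ and then
$\epsilon\ll\eta$. Implicit constants do not depend on either. Call
$I\subset[0,T]$ \emph{short} if $\|a\|_{B(I)}\le\eta$.

\step{1}{The solution on a short interval} We claim that on a short interval
\begin{equation}\label{short}
\|u\|\lesssim\epsilon,\qquad\|\cL a\|_Y\lesssim\epsilon^2 .
\end{equation}
Let $t_0$ be its left endpoint and $x(t)=\|\cL u\|_{\ell^2N([t_0,t])}$. Suppose
that $x(t)\le2\epsilon$. Then \eqref{lin1}, \eqref{Qa} and \eqref{cubic} give
\eqref{short} on $[t_0,t]$. Using \eqref{Qv} as well, we get
$x(t)\lesssim(\epsilon+\eta)\epsilon$, and so $x(t)\le\epsilon$. Restriction to
a subinterval does not increase the $V$ norm, so
\[
x(t')\le x(t)+\|\cL u\|_{L^1([t,t'];L^2)},\qquad t'>t .
\]
As $x(t_0)=0$, the bound $x\le\epsilon$ propagates across $I$ in finitely many
steps.

\step{2}{The linearized flow on a short interval} The quantity
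\[
y=\|\td u\|+\sum_{\mu\ge1}\|\td a_\mu\|_S
\]
is finite, and $\sup_I\|\td u\|_X\lesssim y$. It also bounds $\|\td a\|_B$. For
$\mu\ge1$ this follows from \eqref{lin1}. For $\mu<1$ we use $|I|\le1$ and
Bernstein's inequality in the form
\begin{equation}\label{low}
\|f_\mu\|_{B_\mu}\lesssim(\mu|I|)^{\frac12}\|f_\mu\|_{L^\infty L^2}.
\end{equation}
Apply Proposition~\ref{p:multi} with one argument $\td u$ and the others $u$.
By \eqref{short} this gives first $\|\cL\td a\|_Y\lesssim\epsilon y$ and then
$\|\cL\td v\|_{\ell^2N}\lesssim(\epsilon+\eta)y$. Hence
$y\lesssim\|\td u(s)\|_X+(\epsilon+\eta)y$ for any $s\in I$, by \eqref{lin1}.
We conclude that
\begin{equation}\label{onestep}
\|\td u(t)\|_X\le C_1\|\td u(s)\|_X,\qquad s,t\in I,
\end{equation}
with a universal $C_1$.

\step{3}{The number of intervals} By \eqref{low},
$\|a\|_{B(I)}\lesssim|I|^{1/2}\|a\|_{L^\infty H^1}$. Being subadditive in $I$,
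this norm is therefore continuous in the endpoints. So we can divide $[0,T]$
into finitely many short intervals $I_1,\dots,I_M$, with
$\|a\|_{B(I_j)}=\eta$ for $j<M$. Write $a=U(t)a(0)+f$. By Cauchy-Schwarz in $j$
at each frequency, \eqref{str} and \eqref{low},
\[
\sum_j\|U(t)a(0)\|_{B(I_j)}\le M^{\frac12}\|U(t)a(0)\|_{B([0,T])}
\lesssim M^{\frac12}\|u(0)\|_X .
\]
To $f$ we apply Proposition~\ref{p:many} and \eqref{short}. Altogether
\[
(M-1)\eta\lesssim M^{\frac12}\|u(0)\|_X+\epsilon^2M .
\]
Since $\epsilon^2\ll\eta$, this forces $M\lesssim1+\eta^{-2}\|u(0)\|_X^2$. It
remains to apply \eqref{onestep} at most $M$ times.
\end{proof}

The rest of this section proves Proposition~\ref{p:multi}. We put
$c_\lambda=\|u_\lambda\|_S$ and define $c'_\lambda$, $c''_\lambda$ in the same
way.

\subsection{Estimates for the quadratic terms}
Both quadratic terms come from a single trilinear form. Let
$f_1,f_2,f_3\in L^\infty(I;L^2)$ have frequencies
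$\lambda_1,\lambda_2,\lambda_3$, where $f_1$ is a divergence free vector field
and $f_2,f_3$ are scalars. Define
\[
\Lambda=\int_I\int_{\R^4}(\Re f_1\cdot\nabla\Re f_2)\,\Re f_3\,dx\,dt,
\]
and let $\mu=\min_n\lambda_n$, $\lambda=\max_n\lambda_n$ and
$\nu=\min(\lambda_2,\lambda_3)$. The form vanishes unless the two largest
frequencies are comparable. The following bounds are proved in
Section~\ref{s:null}.

\begin{prop}[Null form estimates]\label{p:null}
For each permutation $(j,k,l)$ of $(1,2,3)$,
\begin{equation}\label{n1}
|\Lambda|\lesssim\nu\lambda\,(\mu/\lambda)^{\frac1{28}}\,
\|f_j\|_{W_{\lambda_j}}\|f_k\|_S\|f_l\|_V .
\end{equation}
If $\lambda_1=\mu$, then also
\begin{equation}\label{n2}
|\Lambda|\lesssim\nu\mu\big(\|f_1\|_{B_\mu}+\|\cL f_1\|_{Z_\mu}\big)
\|f_2\|_V\|f_3\|_V .
\end{equation}
Here $f_k$ in \eqref{n1} and $f_1$ in \eqref{n2} are assumed to be in
$C^1(I;L^2)$.
\end{prop}

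\begin{proof}[Proof of estimate \eqref{Qa}]
Pair $P_{\lambda_1}Q_a(u_{\lambda_3},u'_{\lambda_2})$ with a test function $w$.
The result is a combination of forms $\Lambda$ in which $f_1$ is
$\cP w_{\lambda_1}$ or $i\cP w_{\lambda_1}$, while $f_2$ and $f_3$ are
components of $|\nabla|^{-1}v'_{\lambda_2}$ and $|\nabla|^{-1}v_{\lambda_3}$.
We use \eqref{n1} with $l=1$ if $w\in V$, and with $j=1$ if
$w\in W_{\lambda_1}$. Since $\nu\lambda\sim\lambda_2\lambda_3$, Schur's test
gives
\begin{equation}\label{sum}
\|Q_a(u,u')\|_{\ell^1N\cap W^*}\lesssim
\sum_{\lambda_1,\lambda_2,\lambda_3}(\mu/\lambda)^{\frac1{28}}
c'_{\lambda_2}c_{\lambda_3}\lesssim\|u\|\|u'\| .
\end{equation}

For the $Z$ norm we argue at fixed time. For scalars $f,g$ write
\[
P^\omega_\theta P_\mu\cP(f\nabla g)
=\big(P_\theta^\omega P_\mu\cP G^{-1}\big)(f\,G\nabla g),
\]
and let $R=(\mu\theta)^{-1}$. By \eqref{null} and \eqref{avg},
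\[
\frac1{\mu^2\theta}\|P^\omega_\theta P_\mu\cP(f\nabla g)\|_{L^\infty}
\lesssim R^{-2}\sup_\Pi\|f\|_{L^2(\Pi)}\|G\nabla g\|_{L^2(\Pi)},
\]
where $\Pi$ runs over the $(R,\theta,\omega)$ plates. Each of them lies in a
ball of radius $R$. Cauchy-Schwarz in $R$ and $t$ yields
\[
\|\cP(f\nabla g)\|_Z\lesssim
\sum_\theta\|f\|_{L^2\cM_1}\|\nabla g\|_{L^2\cM_\theta}.
\]
Take for $f,g$ components of $\phi_{\lambda_3}$ and $\phi'_{\lambda_2}$. Since
$\cP(f\nabla g)=-\cP(g\nabla f)$, we may assume that $\lambda_2\le\lambda_3$.
By \eqref{lin2} the right side is then
$\lesssim(\lambda_2/\lambda_3)^{1/2}c_{\lambda_3}c'_{\lambda_2}$, which sums
to $O(\|u\|\|u'\|)$.
\end{proof}

\begin{proof}[Proof of estimate \eqref{Qv}]
Pair $P_{\lambda_3}Q_v(u_{\lambda_1},u'_{\lambda_2})$ with $w$, where
$\|w\|_V\le1$. We obtain forms $\Lambda$ in which
$f_1=|\nabla|^{-1}a_{\lambda_1}$, $f_2$ is a component of
$|\nabla|^{-1}v'_{\lambda_2}$, and $f_3$ is a component of $w_{\lambda_3}$ or
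$iw_{\lambda_3}$.

If $\lambda_1\ne\mu$, then $\lambda_1\sim\lambda$. Now \eqref{n1} with
$(j,k,l)=(1,2,3)$ gives the bound
$(\mu/\lambda)^{1/28}c_{\lambda_1}c'_{\lambda_2}$, which we sum as in
\eqref{sum}. If $\lambda_1=\mu$, then $\lambda_2\sim\lambda_3$, and \eqref{n2}
gives the bound
\[
\big(\|a_\mu\|_{B_\mu}+\|\cL a_\mu\|_{Z_\mu}\big)c'_{\lambda_2}.
\]
We sum this in $\mu$ and take the $\ell^2$ norm in $\lambda_3$.
\end{proof}

\subsection{Estimates for the cubic terms}

\begin{proof}[Proof of estimate \eqref{cubic}]
By \eqref{lin1} and Bernstein's inequality, $q=\Re|\nabla|^{-1}u$ satisfies
\[
\|q_\lambda\|_{L^2L^r}\lesssim\lambda^{\frac12-\frac4r}c_\lambda\quad(r\ge7),
\qquad
\|q_\lambda\|_{L^\infty L^r}\lesssim\lambda^{1-\frac4r}c_\lambda\quad(r\ge2).
\]
Consider a product of components
$F=q_{\lambda_1}q'_{\lambda_2}q''_{\lambda_3}$, where by symmetry
$\lambda_1\le\lambda_2\le\lambda_3$. Put the first factor in $L^2L^\infty$ and
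the last in $L^\infty L^2$. Putting the middle one in $L^2L^8$ or in
$L^\infty L^{14/5}$, we get respectively
\[
\|F\|_{L^1L^{8/5}}\lesssim\lambda_1^{\frac12}\lambda_3^{-1}
c_{\lambda_1}c'_{\lambda_2}c''_{\lambda_3},\qquad
\|F\|_{L^2L^{7/6}}\lesssim
\lambda_1^{\frac12}\lambda_2^{-\frac37}\lambda_3^{-1}
c_{\lambda_1}c'_{\lambda_2}c''_{\lambda_3}.
\]
We have $\|F_\mu\|_{L^2}\lesssim\mu^{1/2}\|F\|_{L^{8/5}}$, and $F_\mu=0$ unless
$\mu\lesssim\lambda_3$. So the sum in \eqref{easy} is
$\lesssim(\lambda_1/\lambda_3)^{1/14}c_{\lambda_1}c'_{\lambda_2}c''_{\lambda_3}$,
which is summable. This handles $C_a$ and the first term of $C_v$.

For the other two terms we show that
\begin{equation}\label{A0}
\|\mathcal A\|_{L^1L^\infty}+\|\nabla\mathcal A\|_{L^2L^{8/3}}
\lesssim\|u\|\|u'\| .
\end{equation}
The Littlewood-Paley inequality gives $\|\phi\|_{L^2L^8}\lesssim\|u\|$. Thus
$\phi^\perp\cdot\pi'\in L^2L^{8/5}$, and the bound for $\nabla\mathcal A$
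follows by Sobolev embedding. The kernel of $\Delta^{-1}$ is a multiple of
$|x|^{-2}\lesssim\sum_RR^{-2}1_{|x|\le R}$. Hence \eqref{lin2} gives
\[
\|\Delta^{-1}(\phi_\lambda^\perp\cdot\pi'_\nu)\|_{L^1L^\infty}
\lesssim\|\phi_\lambda\|_{L^2\cM_1}\|\pi'_\nu\|_{L^2\cM_1}
\lesssim(\nu/\lambda)^{\frac12}c_\lambda c'_\nu .
\]
This is summable over $\nu\lesssim\lambda$. If $\nu\gg\lambda$, the product
lives at frequencies $\sim\nu$, and we use instead the bound
\[
\nu^{-2}\|\phi_\lambda\|_{L^2L^\infty}\|\pi'_\nu\|_{L^2L^\infty}
\lesssim(\lambda/\nu)^{\frac12}c_\lambda c'_\nu .
\]
This proves \eqref{A0}. By H\"older's inequality, $\mathcal A\pi''$,
$\mathcal A\nabla\phi''$ and $\phi''\nabla\mathcal A$ are then bounded in
$L^1L^2$ by $\|u\|\|u'\|\|u''\|$, and \eqref{easy} applies.
\end{proof}

\section{Global regularity and continuous dependence}

Here we deduce Theorem~\ref{main} from Theorem~\ref{t:apriori}. The latter
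also applies backward in time, by the symmetry $u(t)\mapsto\bar u(-t)$. Fix a
small $\epsilon_1\le\epsilon_0$. By \eqref{coercive} we can choose $\epsilon_*$
so that
\[
\mathcal E:=\{f\in\cH:E(f)<\epsilon_*\}\ \subset\
\mathcal B:=\{f\in\cH:\|f\|_{L^2}\le\epsilon_1\}.
\]

\subsection{Smooth solutions}
Let $u$ be the maximal solution with data $f\in\mathcal B\cap\cH^\infty$. Each
$\partial_ju$ solves the linearized equation. So Theorem~\ref{t:apriori} bounds
$\|u(t)\|_{H^1}$ in terms of $f$, for as long as $u$ exists and $|t|\le1$. By
Lemma~\ref{l:local} the solution exists on $[-1,1]$, and we denote it by
$\Phi_tf$. Conservation of energy lets us repeat this indefinitely when
$f\in\mathcal E$. This proves part (a).

\subsection{A weak difference estimate}

\begin{lem}\label{l:weak}
Let $n\ge0$, and let $f,g\in\mathcal B$ have Fourier support in
$|\xi|\le2^{n+2}$. Then
\[
\|\Phi_tf-\Phi_tg\|_{H^{-2}}\lesssim2^{\frac n2}\|f-g\|_{H^{-1}},
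\qquad|t|\le1 .
\]
\end{lem}

\begin{proof}
Let $u$ be a solution with data on the segment from $f$ to $g$. By
Cauchy-Schwarz, $\|u(0)\|_X^2\lesssim(n+1)\epsilon_1^2$. So the constant in
Theorem~\ref{t:apriori} is $O(2^{n/2})$, provided $\epsilon_1$ is small. By
integration along the segment, it suffices to show that smooth linearized
solutions obey
\[
\|\td u(t)\|_{H^{-2}}\lesssim2^{\frac n2}\|\td u(0)\|_{H^{-1}}.
\]
For the contribution of $P_{\le1}\td u(0)$ this is immediate from
Theorem~\ref{t:apriori}. The remaining part of the data has the form
$|\nabla|z_0$, with $\|z_0\|_{L^2}\lesssim\|\td u(0)\|_{H^{-1}}$. By
\eqref{ham}, its evolution is $|\nabla|z$, where
\[
\cL z=iE_{\rm int}''(u)|\nabla|z,\qquad z(0)=z_0 .
\]
If $w$ is any smooth linearized solution, the symmetry of $E''_{\rm int}(u)$
gives
\[
\frac d{dt}\Im\la z,w\ra
=\Re\la E''_{\rm int}(u)|\nabla|z,w\ra-\Re\la|\nabla|z,E''_{\rm int}(u)w\ra=0 .
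\]
Applying Theorem~\ref{t:apriori} to $w$, we find
\[
|\Im\la z(t),w(t)\ra|\le\|z_0\|_{L^2}\|w(0)\|_{L^2}
\lesssim2^{\frac n2}\|z_0\|_{L^2}\|w(t)\|_{H^1}.
\]
Since $w(t)\in\cH^\infty$ is arbitrary,
$\|z(t)\|_{H^{-1}}\lesssim2^{n/2}\|z_0\|_{L^2}$, as required.
\end{proof}

For $f\in\mathcal B$ let $f^{(n)}=P_{\le2^n}f\in\mathcal B$. The lemma gives
$\|\Phi_tf^{(n+1)}-\Phi_tf^{(n)}\|_{H^{-2}}\lesssim2^{-n/2}$. Hence
$\Phi_tf:=\lim\Phi_tf^{(n)}$ exists in $C([-1,1];H^{-2})$ and is bounded in
$L^2$. For smooth $f$ it is the solution found above, by Lemma~\ref{l:local}.
Moreover, for all $f,g\in\mathcal B$ and $n\ge0$,
\[
\|\Phi_tf-\Phi_tg\|_{H^{-2}}\lesssim2^{-\frac n2}+2^{\frac n2}\|f-g\|_{H^{-1}} .
\]
On bounded subsets of $L^2$, convergence in $H^{-2}$ is equivalent to
convergence in $H^{-1}$ and implies weak convergence. Thus
\begin{equation}\label{weakcont}
(t,f)\mapsto\Phi_tf\quad\text{is continuous on $[-1,1]\times\mathcal B$,
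from $H^{-1}$ to $H^{-1}$.}
\end{equation}

\subsection{Continuity in the energy space}

\begin{lem}\label{l:strong}
Let $u_n\in\mathcal E$ converge weakly to $u$. Then
$E(u)\le\liminf E(u_n)$. If $E(u_n)\to E(u)$, then $u_n\to u$ in $L^2$.
\end{lem}

\begin{proof}
By Rellich's theorem $q_n\to q$ in $L^2_{loc}$. Hence
$A_n\phi_n^\perp\rightharpoonup A\phi^\perp$ in $L^2$, and
$\phi_n^\perp\cdot\pi_n\rightharpoonup\phi^\perp\cdot\pi$ in $L^{4/3}$. So each
of the five fields in \eqref{energy} converges weakly in $L^2$, which gives the
first claim. If the energies converge, then these fields converge strongly.
This leaves only $\nabla\phi_n$, for which we get
\[
\|\nabla(\phi_n-\phi)\|_{L^2}\le o(1)+\|A_n\|_{L^4}\|\phi_n-\phi\|_{L^4}.
\]
The last term is absorbed on the left, since
$\|A_n\|_{L^4}\lesssim\epsilon_1$.
\end{proof}

Let $f\in\mathcal E$ and $|t|\le1$. For large $n$, both $f^{(n)}$ and
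$\Phi_tf^{(n)}$ lie in $\mathcal E$. So Lemma~\ref{l:strong} gives
$E(\Phi_tf)\le E(f)$. By \eqref{weakcont} we may pass to the limit in
$\Phi_{-t}\Phi_tf^{(n)}=f^{(n)}$, and we find $\Phi_{-t}\Phi_tf=f$. The same
inequality, applied to $\Phi_tf$ and $-t$, now shows that
\[
E(\Phi_tf)=E(f).
\]

Suppose that $t_n\to t$, and that $f_n\to f$ in $\mathcal E$ in the $L^2$ norm.
Then $\Phi_{t_n}f_n\rightharpoonup\Phi_tf$ by \eqref{weakcont}, and the
energies converge. By Lemma~\ref{l:strong} the convergence is strong. Thus
$\Phi:[-1,1]\times\mathcal E\to\mathcal E$ is continuous in $L^2$. By
iteration we obtain a continuous map $\mathcal E\to C([-T,T];\cH)$ for each
$T$. Its values solve \eqref{ham}, because the nonlinearity is continuous from
$L^2$ to $\dot H^{-1}$. Returning to the variables $(A_\alpha,\phi)$ gives part
(b).

\section{Proof of the linear estimates}\label{s:disp}

\subsection{Free waves on moving plates}

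\begin{lem}\label{l:plate}
If $f\in L^2$ has frequency $\lambda$, then
\[
\|\nabla U(t)f\|_{L^2(\R;\cM_\theta)}\lesssim
\theta^{\frac18}\lambda^{\frac32}\|f\|_{L^2}.
\]
\end{lem}

\begin{proof}
By scaling take $\lambda=1$. For each $R$ and $t$ choose, measurably in $t$, a
direction $\omega$ and an $(R,\theta,\omega)$ plate $\Pi_R(t)$. Let $G_R(t)$ be
the corresponding matrix, and define $T_R:L^2_x\to L^2_{t,x}$ by
\[
T_R(t)=R^{-1}1_{\Pi_R(t)}G_R(t)\nabla U(t)\td P_1 .
\]
We must show that $\sum_R\|T_Rf\|^2\lesssim\theta^{1/4}\|f\|^2$, uniformly in
these choices. We will prove
\begin{equation}\label{TT}
\|T_R\|^2\lesssim\theta^{\frac12},\qquad\quad
\|T_RT_{R'}^*\|\lesssim(R'/R)^{\frac14}\quad(R'\le R).
\end{equation}
Together these give $\|T_RT_{R'}^*\|\lesssim\theta^{1/4}(R'/R)^{1/8}$. The claim
then follows by $TT^*$ and Schur's test in $R$.

\step{1}{Plates and spheres} Let $\hat x=x/|x|$. For each $(R,\theta,\omega)$
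plate $\Pi$ and each $g\ge0$,
\begin{equation}\label{geom}
\int_\Pi|G\hat x|\,g(|x|)\,dx\lesssim\theta R^3\|g\|_{L^1(0,\infty)} .
\end{equation}
To see this take $\omega=e_1$, so that
$|G\hat x|\le\theta|\hat x_1|+\sum_{j\ge2}|\hat x_j|$. In the $j$-th term
integrate first in $x_j$, using
$\int|\hat x_j|g(|x|)\,dx_j\le2\|g\|_{L^1}$. The projection of $\Pi$ along $e_j$
has volume $O(R^3)$ if $j=1$ and $O(\theta R^3)$ otherwise.

\step{2}{One scale} The kernel $K=k(t,r)$, $r=|x|$, is radial. So
\[
\nabla^2K=(k_{rr}-r^{-1}k_r)\,\hat x\otimes\hat x+r^{-1}k_r\,\mathrm{Id}.
\]
By \eqref{decay} we have $|k_{rr}|\lesssim\Gamma$ and
$|r^{-1}k_r|\lesssim\la x\ra^{-1}\Gamma\lesssim\la t\ra^{-5/2}$. Hence, for any
two of our matrices,
\[
|G\,\nabla^2K(t,x)\,G'|\lesssim
|G\hat x||G'\hat x|\,\Gamma(t,x)+\la t\ra^{-\frac52}.
\]
The kernel of $T_R(t)T_{R'}(s)^*$ is
\[
-(RR')^{-1}1_{\Pi_R(t)}(x)\,G_R(t)\nabla^2K(t-s,x-y)G_{R'}(s)\,
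1_{\Pi_{R'}(s)}(y).
\]
Take $R'=R$. Schur's test and \eqref{geom}, together with the trivial bound
$\|T_R(t)\|\lesssim R^{-1}$, give
\[
\|T_R(t)T_R(s)^*\|\lesssim R^{-2}\min\big(1,\
\theta R^3\la t-s\ra^{-\frac32}+\theta R^4\la t-s\ra^{-\frac52}\big).
\]
Use $\min(1,\alpha+\beta)\le\min(1,\alpha)+\beta^{1/2}$ and integrate in $t-s$.
The result is $O(\theta^{2/3}+\theta^{1/2})$, which proves the first bound in
\eqref{TT}.

\step{3}{Two scales} Enlarge the plates to balls and use
$|\nabla^2K|\lesssim\Gamma$. Schur's test and \eqref{geom} with $\theta=1$ give
\[
\|T_R(t)T_{R'}(s)^*\|\lesssim(RR')^{\frac12}|t-s|^{-\frac32}.
\]
Divide $\R$ into intervals $J$ of length $\tau$. The part of $T_RT_{R'}^*$ where
$t$ and $s$ lie in equal or adjacent intervals has norm at most
$3\sup_J\|1_JT_R\|\|T_{R'}\|\lesssim\tau^{1/2}/R$. In the remaining part
$|t-s|\ge\tau$, so its norm is $\lesssim(RR'/\tau)^{1/2}$. The choice
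$\tau=R^{3/2}R'^{1/2}$ gives the second bound in \eqref{TT}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:lin}}
Each estimate comes from a choice of test function in the definition of $N$.

\step{1}{Energy} Test $\cL f$ against $w(s)=1_J(s)U(s)g$, where $J$ is the
interval between $t_0$ and $t$. Since $\|w\|_V\le3\|g\|_{L^2}$, Duhamel's
formula gives $\|f(t)\|_{L^2}\le\|f(t_0)\|_{L^2}+3\|\cL f\|_N$.

\step{2}{Differences} It suffices to take $\sigma>0$. Let $\Psi$ be supported
in $I_\sigma$, with $\|\Psi\|_{L^2L^2}=1$. Then
\[
\int\la f-f^\sigma,\Psi\ra\,dt=\int_I\la\cL f,w\ra\,ds,\qquad
w(s)=\int_s^{s+\sigma}U(s-t)\Psi(t)\,dt .
\]
We have $\|w\|_{L^\infty L^2}\le\sigma^{1/2}$, and
$\|w-w^\tau\|_{L^2L^2}\le2\min(\sigma,|\tau|)$ by Young's inequality. So
$\|w\|_V\le3\sigma^{1/2}$, and therefore $\|f\|_V\lesssim\|f\|_S$.

\step{3}{Transfer from free waves} Let $\mathfrak n$ be a continuous norm on
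the Hilbert space of $L^2$ functions of frequency $\lambda$, such that
$\|\mathfrak n(U(t)g)\|_{L^2_t}\le\|g\|_{L^2}$. We claim that
$\|\mathfrak n(f)\|_{L^2(I)}\lesssim\|f\|_S$.

Let $I=[t_1,t_2]$. By duality it suffices to pair $f$ with a step function
$\Psi$ whose dual norm $\gamma(t)=\mathfrak n^*(\Psi(t))$ satisfies
$\|\gamma\|_{L^2}\le1$. We have
\[
\int_I\la f,\Psi\ra\,dt=\la f(t_1),w(t_1)\ra+\int_I\la\cL f,w\ra\,ds,\qquad
w(s)=\int_s^{t_2}U(s-t)\Psi(t)\,dt .
\]
The dual form of the hypothesis says that
$\|\int_JU(-t)\Psi\,dt\|_{L^2}\le\|\gamma\|_{L^2(J)}$ for each interval $J$.
Taking $J=[s,t_2]$ and $J=[s-\sigma,s]$ we get $\|w\|_V\le2$, which proves the
claim.

By \eqref{str} and Lemma~\ref{l:plate}, the claim gives the $B_\lambda$ bound,
and hence \eqref{lin1}, as well as the second bound in \eqref{lin2}. The first
bound in \eqref{lin2} follows from the second, applied to
$\partial_j\Delta^{-1}f$ with $\theta=1$. \qed

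\subsection{Proof of Proposition~\ref{p:many}}
Let $r=\frac{28}{15}<2$. For $g\ge0$ supported in $[0,T]$ and $h>0$ set
\[
\mathsf A_hg(t)=\Big(\frac1h\int_{t-h}^{t+h}g^r\Big)^{\frac1r}.
\]

\step{1}{A maximal inequality} We claim that there are numbers $d_j$,
depending only on the partition, such that $\sum_jd_j\lesssim M$ and
\begin{equation}\label{max}
\max_k\|g\|_{L^2(I_k)}\le1\quad\Longrightarrow\quad
\|\mathsf A_hg\|_{L^2(I_j)}\lesssim d_j\quad\text{for all }h,j .
\end{equation}
Let $\rho=\sum_k|I_k|^{-1/2}1_{I_k}$ and
$d_j=1+\|\sup_h\mathsf A_h\rho\|_{L^2(I_j)}$. Since $\|\rho\|_{L^2}^2=M$, the
maximal theorem in $L^{2/r}$ gives $\sum d_j^2\lesssim M$. Hence
$\sum d_j\lesssim M$.

Now let $t\in I_j$ and $J=[t-h,t+h]$. By H\"older's inequality,
$\int_{J\cap I_k}g^r\le|J\cap I_k|^{1-r/2}$. If $I_k\subset J$, the right side
equals $\int_{I_k}\rho^r$. At most two intervals $I_k\neq I_j$ are partly
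covered by $J$, and this happens only if $t$ is within distance $h$ of
$\partial I_j$. So on $I_j$ we have
\[
\mathsf A_hg\lesssim\mathsf A_h(1_{I_j}g)+\mathsf A_h\rho
+h^{-\frac12}1_{\{\mathrm{dist}(t,\partial I_j)\le h\}} .
\]
The first and last terms are $O(1)$ in $L^2$, and \eqref{max} follows.

\step{2}{Duality} Choose functions $\Psi^{(\mu)}$ on $[0,T]$ such that, for
all $\mu$ and $j$,
\[
\|\Psi^{(\mu)}\|_{L^2(I_j;L^{7/6})}\le1,\qquad
\int_{I_j}\la f_\mu,\Psi^{(\mu)}\ra\,dt=\|f_\mu\|_{L^2(I_j;L^7)} .
\]
By Duhamel's formula,
\[
\sum_j\|f\|_{B(I_j)}=\sum_j\sum_\mu\int_{I_j}\la F_\mu,w^{(\mu)}\ra\,ds,\qquad
w^{(\mu)}(s)=\mu^{-\frac{13}{14}}\int_s^TU(s-t)\td P_\mu\Psi^{(\mu)}(t)\,dt .
\]
So it suffices to prove that $\|w^{(\mu)}\|_{W_\mu(I_j)}\lesssim d_j$ for all
$\mu$.

Fix $\mu$, and write $w=w^{(\mu)}$ and $g(t)=\|\Psi^{(\mu)}(t)\|_{L^{7/6}}$. The
first estimate in \eqref{str} gives
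\[
\mu^{-\frac{13}{14}}\|w(s)\|_{L^7}
\lesssim\int\mu\la\mu(t-s)\ra^{-\frac{15}{14}}g(t)\,dt
\lesssim\sum_{n\ge0}2^{-\frac n{14}}\mathsf A_{2^n/\mu}\,g(s).
\]
The dual of the second, with time exponent $r'=\frac{28}{13}$, gives for
$\sigma>0$
\[
\|w(s)-w^\sigma(s)\|_{L^2}\lesssim\mu^{\frac1{28}}\|g\|_{L^r(s-\sigma,s)}
\le\sigma^{\frac12}(\mu\sigma)^{\frac1{28}}\mathsf A_\sigma g(s).
\]
Negative $\sigma$ are treated in the same way. Taking $L^2$ norms in $s$ and
using \eqref{max} completes the proof. \qed

\section{Proof of the null form estimates}\label{s:null}

It remains to prove Proposition~\ref{p:null}. As $f_1$ is divergence free,
$\Lambda$ is antisymmetric in $f_2,f_3$. So we may assume that
$\lambda_2\le\lambda_3$. Then $\nu=\lambda_2$ and
$\mu=\min(\lambda_1,\lambda_2)$, and we may also assume that
$\lambda_3\sim\lambda$.

\subsection{Fixed time estimates}
We decompose according to the angle between the first two frequencies. For
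each $\theta$ take a partition of unity $1=\sum_\omega\beta^\omega_\theta(\xi)$,
indexed by a $\theta/10$ separated set of lines. We take the
$\beta^\omega_\theta$ even, homogeneous of degree zero, smooth on the angular
scale $\theta$, and supported where $d(\xi,\omega)\le\theta/2$. For functions
$f_1,f_2,f_3$ as above but independent of time, put
\[
\Lambda_{\le\theta}(f_1,f_2,f_3)=\sum_\omega\int
\big(\beta_\theta^\omega(D)\Re f_1\cdot\nabla P^\omega_\theta\Re f_2\big)
\Re f_3\,dx,\qquad
\Lambda_\theta=\Lambda_{\le\theta}-\Lambda_{\le\theta/2}.
\]
The bilinear cutoff in $\Lambda_{\le\theta}$ equals $1$ where
$d(\xi_1,\xi_2)\le\theta/2$, and everywhere if $\theta=1$. So only frequencies
with $d(\xi_1,\xi_2)\ge\theta/4$ contribute to $\Lambda_\theta$. The time scale
of this interaction is
\[
h=(\mu\theta^2)^{-1}.
\]
Fix a Schwartz function $\zeta$ on $\R$ with integral one, whose Fourier
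transform is supported in a sufficiently small neighborhood of zero.

\begin{lem}\label{l:fixed}
We have
\begin{equation}\label{osc}
\int\zeta(\sigma/h)\,
\Lambda_\theta\big(U(\sigma)f_1,U(\sigma)f_2,U(\sigma)f_3\big)\,d\sigma=0 .
\end{equation}
In addition, for all $\sigma\in\R$ and all permutations $(j,k,l)$,
\begin{align}
|\Lambda_\theta(f_1,f_2,f_3)|&\lesssim\nu\theta\la\sigma/h\ra^3
(\mu^4\theta^3)^{\frac17}\|U(-\sigma)f_j\|_{L^7}\|f_k\|_{L^2}\|f_l\|_{L^2},
\label{f1}\\
|\Lambda_\theta(f_1,f_2,f_3)|&\lesssim\nu\theta\la\sigma/h\ra^3
\sup_\omega\|P^\omega_\theta U(-\sigma)f_1\|_{L^\infty}
\|f_2\|_{L^2}\|f_3\|_{L^2}.\label{f2}
\end{align}
The last two bounds also hold for $\Lambda_{\le\theta}$.
\end{lem}

\begin{proof}
The form in \eqref{osc} is a superposition of exponentials $e^{i\sigma\Omega}$,
where $\Omega=\pm|\xi_1|\pm|\xi_2|\pm|\xi_1+\xi_2|$. For every choice of signs,
\[
|\Omega|\ge\min_\pm
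\frac{\big|(|\xi_1|\pm|\xi_2|)^2-|\xi_1+\xi_2|^2\big|}{2(|\xi_1|+|\xi_2|)}
\gtrsim\mu\,d(\xi_1,\xi_2)^2\gtrsim h^{-1}.
\]
This gives \eqref{osc}.

Consider next the $\omega$ term of $\Lambda_{\le\theta}$ or of
$\Lambda_{\le\theta/2}$. Since $\lambda_3\sim\lambda$, the third frequency also
satisfies $d(\xi_3,\omega)\lesssim\theta$, and we may insert a cutoff to this
region. Write $f_1\cdot\nabla f_2=G^{-1}\cP f_1\cdot G\nabla f_2$ and use
\eqref{null}. The term becomes a sum of $O(1)$ expressions
\[
\nu\theta\int g_1g_2g_3\,dx,\qquad g_n=m_n(D)\Re f_n,
\]
where $m_n$ is adapted to $(\lambda_n,\theta,\omega)$ and
$m_1(D)=m_1(D)P^\omega_\theta$. Define
\[
[g]=\sup_\Pi\Big(\frac1{|\Pi|}\int_\Pi|g|^2\,dx\Big)^{\frac12},
\]
with the supremum over the $((\mu\theta)^{-1},\theta,\omega)$ plates. We claim
that
\begin{equation}\label{claims}
\int|g_1g_2g_3|\,dx\lesssim[g_j]\,\|g_k\|_{L^2}\|g_l\|_{L^2},\qquad
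[m_n(D)U(\pm\sigma)g]\lesssim\la\sigma/h\ra^3[g].
\end{equation}
Assume this for the moment. With $g=U(-\sigma)f_j$ we have
$2\Re f_j=U(\sigma)g+U(-\sigma)\bar g$, and for $j=1$ we may replace $g$ by
$P_\theta^\omega g$. H\"older's inequality gives
$[g]\lesssim(\mu^4\theta^3)^{1/7}\|g\|_{L^7}$ and $[g]\le\|g\|_{L^\infty}$. The
other two factors are square summable in $\omega$, because the sectors have
bounded overlap. So \eqref{f1} and \eqref{f2} follow.

To prove \eqref{claims}, make the linear change of variables which turns the
plates into unit balls. The factor $g_n$ with $\lambda_n=\mu$ then has Fourier
support in a ball of radius $O(1)$. Hence, for unit lattice cubes $Q,Q'$,
\[
\|g_n\|_{L^\infty(Q)}\lesssim
\sum_{Q'}\la\mathrm{dist}(Q,Q')\ra^{-5}\|g_n\|_{L^2(Q')}.
\]
The first claim follows from H\"older's inequality, applied on each cube and
then to the sum over cubes.

In the new variables $[g]\sim\sup_y\|\la x-y\ra^{-3}g\|_{L^2}$. A Fourier
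multiplier is bounded for this norm by the $C^3$ norm of its symbol, since
$C^3$ functions multiply $H^{-3}$. The new frequency variable is
$(\lambda_n/\mu)z$, where $\xi=\lambda_n(z_1\omega+\theta z')$. As
$\lambda_n\ge\mu$, the symbol $m_n$ has bounded derivatives in this variable.
Split $m_n$ smoothly into two pieces, supported where
$\pm\,\xi\cdot\omega\ge-|\xi|/2$. On each piece
\[
|\xi|=\pm\,\xi\cdot\omega+\lambda_n\theta^2
\frac{|z'|^2}{(z_1^2+\theta^2|z'|^2)^{1/2}\pm z_1},
\]
and the denominator is $\sim1$. The first term contributes a translation to
$U(\sigma)$, which preserves $[\,\cdot\,]$. In the new variable, the
derivatives of order $s\ge1$ of the second term are
$O(\lambda_n\theta^2(\mu/\lambda_n)^s)=O(h^{-1})$. This proves the second claim.
\end{proof}

\subsection{Integration in time}
Let the $f_n$ depend on time again, and extend them by zero outside $I$. The
sets $I\cup(I+\sigma)$ and $I_\sigma$ differ in measure by at most $2|\sigma|$.
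Therefore
\begin{equation}\label{ext}
\|f-f^\sigma\|_{L^2(\R;L^2)}\lesssim|\sigma|^{\frac12}\|f\|_V .
\end{equation}
By \eqref{f1} and Bernstein's inequality, $\Lambda_{\le\theta}\to0$ uniformly in
time as $\theta\to0$. Thus $\Lambda=\sum_\theta\int\Lambda_\theta\,dt$.

List the arguments of $\Lambda_\theta$ in the order $j,k,l$. By \eqref{osc} and
a translation in $t$, the quantity
$\int\Lambda_\theta(f_j^\sigma,f_k^\sigma,f_l^\sigma)\,dt$ has zero integral
against $\zeta(\sigma/h)$. Subtracting it and telescoping, we obtain
\[
\int\Lambda_\theta(f_j,f_k,f_l)\,dt
=\frac1h\int\zeta(\sigma/h)\,(\Sigma_1+\Sigma_2+\Sigma_3)\,d\sigma,
\]
where
\begin{gather*}
\Sigma_1=\int\Lambda_\theta(f_j,\,f_k-f_k^\sigma,\,f_l)\,dt,\qquad
\Sigma_2=\int\Lambda_\theta(f_j-f_j^\sigma,\,f_k^\sigma,\,f_l)\,dt,\\
\Sigma_3=\int\Lambda_\theta(f_j^\sigma,\,f_k^\sigma,\,f_l-f_l^\sigma)\,dt .
\end{gather*}
The order is chosen so that the integrand of $\Sigma_2$ vanishes outside
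$I_\sigma$. For this reason no energy bound on $f_j$ is needed. Powers of
$\la\sigma/h\ra$ will be harmless, since $\zeta$ decays rapidly.

\begin{proof}[Proof of estimate \eqref{n1}]
Note that $\theta(\mu^4\theta^3)^{1/7}h^{1/2}=\mu^{1/14}\theta^{3/7}$. In
$\Sigma_1$ and $\Sigma_3$ we use \eqref{f1} with the $j$-th factor in $L^7$,
and with time shifts $0$ and $\sigma$ respectively. Together with \eqref{ext}
this gives
\begin{equation}\label{outer}
|\Sigma_1|+|\Sigma_3|\lesssim\la\sigma/h\ra^4\,\nu\mu^{\frac1{14}}
\theta^{\frac37}\|f_j\|_{L^2L^7}\|f_k\|_V\|f_l\|_V .
\end{equation}
In $\Sigma_2$ we put the $k$-th factor in $L^7$, and find
\[
|\Sigma_2|\lesssim\la\sigma/h\ra^4\,\nu\mu^{\frac1{14}}\theta^{\frac37}
(\lambda h)^{\frac1{28}}\|f_j\|_{W_{\lambda_j}}\|f_k\|_{L^2L^7}\|f_l\|_V .
\]
By the definition of $W_{\lambda_j}$ and by \eqref{lin1}, each $L^2L^7$ norm
costs at most a factor $\lambda^{13/14}$. Since $\lambda h\ge1$, all three
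terms are bounded with the constant
\[
\nu\mu^{\frac1{14}}\theta^{\frac37}(\lambda h)^{\frac1{28}}
\lambda^{\frac{13}{14}}
=\nu\lambda\,(\mu/\lambda)^{\frac1{28}}\,\theta^{\frac5{14}} .
\]
This is summable in $\theta$.
\end{proof}

\begin{proof}[Proof of estimate \eqref{n2}]
Take $(j,k,l)=(1,2,3)$. By \eqref{outer}, the terms $\Sigma_1$ and $\Sigma_3$
contribute $\nu\mu\theta^{3/7}\|f_1\|_{B_\mu}\|f_2\|_V\|f_3\|_V$, which is
summable in $\theta$. For $\Sigma_2$ we use Duhamel's formula
\[
(f_1-f_1^\sigma)(t)=\int_0^\sigma U(s)\,\cL f_1(t-s)\,ds,\qquad t\in I_\sigma .
\]
Then \eqref{f2} gives
\[
|\Sigma_2|\lesssim\la\sigma/h\ra^4\,\nu\theta h
\Big(\int_I\sup_\omega\|P^\omega_\theta\cL f_1\|_{L^\infty}\,dt\Big)
\|f_2\|_V\|f_3\|_V .
\]
Since $\theta h=\mu\cdot(\mu^2\theta)^{-1}$, the sum over $\theta$ contributes
$\nu\mu\|\cL f_1\|_{Z_\mu}\|f_2\|_V\|f_3\|_V$.
\end{proof}

This completes the proof of Proposition~\ref{p:null}, and with it the proof of
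Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{BG} H. Brezis and T. Gallou\"et, \emph{Nonlinear Schr\"odinger
evolution equations}, Nonlinear Anal. 4 (1980).

\bibitem{EM} D. Eardley and V. Moncrief, \emph{The global existence of
Yang-Mills-Higgs fields in 4-dimensional Minkowski space I, II},
Comm. Math. Phys. 83 (1982).

\bibitem{G} C. Gavrus, \emph{Global well-posedness for the massive
Maxwell-Klein-Gordon equation with small critical Sobolev data},
arXiv:1610.03581.

\bibitem{GO} C. Gavrus and S.-J. Oh, \emph{Global well-posedness of high
dimensional Maxwell-Dirac for small critical data}, arXiv:1604.07900.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and
scattering for the KP-II equation in a critical space}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire 26 (2009).

\bibitem{H} S. Hong, \emph{Global well-posedness and scattering of the energy
critical Maxwell-Klein-Gordon system in the Lorenz gauge}, arXiv:2011.14095.

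\bibitem{KeT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates},
Amer. J. Math. 120 (1998).

\bibitem{KM} S. Klainerman and M. Machedon, \emph{On the Maxwell-Klein-Gordon
equation with finite energy}, Duke Math. J. 74 (1994).

\bibitem{KT} S. Klainerman and D. Tataru, \emph{On the optimal local
regularity for Yang-Mills equations in $\R^{4+1}$}, J. Amer. Math. Soc. 12
(1999).

\bibitem{KL} J. Krieger and J. L\"uhrmann, \emph{Concentration compactness for
the critical Maxwell-Klein-Gordon equation}, arXiv:1503.09101.

\bibitem{KST} J. Krieger, J. Sterbenz and D. Tataru, \emph{Global
well-posedness for the Maxwell-Klein-Gordon equation in $4+1$ dimensions:
small energy}, Duke Math. J. 164 (2015); arXiv:1211.3527.

\bibitem{KrT} J. Krieger and D. Tataru, \emph{Global well-posedness for the
Yang-Mills equation in $4+1$ dimensions. Small energy}, arXiv:1509.00751.

\bibitem{MS} M. Machedon and J. Sterbenz, \emph{Almost optimal local
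well-posedness for the $(3+1)$-dimensional Maxwell-Klein-Gordon equations},
J. Amer. Math. Soc. 17 (2004).

\bibitem{OT1} S.-J. Oh and D. Tataru, \emph{Local well-posedness of the
$(4+1)$-dimensional Maxwell-Klein-Gordon equation at energy regularity},
arXiv:1503.01560.

\bibitem{OT2} S.-J. Oh and D. Tataru, \emph{Energy dispersed solutions for the
$(4+1)$-dimensional Maxwell-Klein-Gordon equation}, arXiv:1503.01561.

\bibitem{OT3} S.-J. Oh and D. Tataru, \emph{Global well-posedness and
scattering of the $(4+1)$-dimensional Maxwell-Klein-Gordon equation},
arXiv:1503.01562.

\bibitem{RT} I. Rodnianski and T. Tao, \emph{Global regularity for the
Maxwell-Klein-Gordon equation with small critical Sobolev norm in high
dimensions}, Comm. Math. Phys. 251 (2004).

\bibitem{Se} S. Selberg, \emph{Almost optimal local well-posedness of the
Maxwell-Klein-Gordon equations in $1+4$ dimensions}, arXiv:math/0101120.

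\bibitem{St} J. Sterbenz, \emph{Global regularity and scattering for general
non-linear wave equations II. $(4+1)$ dimensional Yang-Mills equations in the
Lorentz gauge}, arXiv:math/0402191.

\bibitem{ST} J. Sterbenz and D. Tataru, \emph{Energy dispersed large data wave
maps in $2+1$ dimensions}, Comm. Math. Phys. 298 (2010).

\end{thebibliography}

\end{document}
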